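\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{The optimal exponent for clique minors in graphs with a forbidden clique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How large a clique minor must an $n$-vertex graph with independence number at most $n/k$ contain? In general the answer is linear in $k$. Buci\'c, Fox and Sudakov showed that for $K_s$-free graphs it is at least of order $k^{1+\frac{1}{10(s-2)}}$, and asked for the best possible exponent. We solve this problem for every $s\ge 3$ by finding a clique minor of order $c_sk^{1+\frac{1}{2(s-2)}}\sqrt{\log k}$. For triangle-free graphs this is tight up to a constant factor, which answers a question of Dvo\v{r}\'ak and Yepremyan. For larger $s$, recent bounds on Ramsey numbers show that it is tight up to a polylogarithmic factor. The main ingredient is an elementary decomposition lemma for graphs without dense minors.
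\end{abstract}

\section{Introduction}

A \emph{minor} of a graph $G$ is a graph which can be obtained from a subgraph of $G$ by contracting disjoint connected sets, called \emph{branch sets}, into single vertices. We write $h(G)$ for the order of a largest clique minor of $G$. Much of the work on this parameter goes back to Hadwiger's 1943 conjecture that $h(G)\ge\chi(G)$. Recently Norin and Steiner \cite{NS} proved this inequality up to a constant factor, while counterexamples to its exact form were announced in \cite{OAI-H}.

The basic tool for finding clique minors is the theorem of Kostochka \cite{Kos} and Thomason \cite{Tho}, by which average degree $d$ forces $h(G)=\Omega(d/\sqrt{\log d})$. Forbidding a fixed bipartite subgraph improves this by a power of $d$, as shown by K\"uhn and Osthus \cite{KO} and, with sharper bounds, by Krivelevich and Sudakov \cite{KS}. Forbidding a triangle brings no such gain, even if average degree is replaced by chromatic number. Indeed, Dvo\v{r}\'ak and Kawarabayashi \cite{DK} constructed triangle-free graphs of treewidth at most $t$ and chromatic number greater than $t/2$.

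The picture changes if we assume that $G$ has $n$ vertices and independence number $\alpha(G)\le n/k$. Duchet and Meyniel \cite{DM} proved that then $h(G)\ge k/2$, and the constant was later improved by Fox \cite{Fox} and by Balogh and Kostochka \cite{BK}. In response to a question of Norin, Dvo\v{r}\'ak and Yepremyan \cite{DY} obtained $h(G)\ge k^{1+1/26}$ for triangle-free $G$ and large $k$. Buci\'c, Fox and Sudakov \cite{BFS} then proved that $h(G)\ge k^{1+\frac{1}{10(s-2)}}$ for $K_s$-free $G$ and large $k$. They remarked that their argument can be refined to replace $1/10$ by $1/8$ or slightly more, and asked for the optimal exponent. We know of no later improvement. Our main result settles their problem.

\begin{theorem}\label{thm:main}
For every integer $s\ge3$ there is $c_s>0$ such that, for all $k\ge2$, every $K_s$-free $n$-vertex graph $G$ with $\alpha(G)\le n/k$ satisfies
\[
h(G)\ge c_s\,k^{1+\frac{1}{2(s-2)}}\sqrt{\log k}.
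\]
\end{theorem}

Ramsey graphs show that the exponent cannot be increased. Let $h_s(k)$ be the minimum of $h(G)$ over all $K_s$-free graphs $G$ with $|V(G)|/\alpha(G)\ge k$.

\begin{theorem}\label{thm:tight}
As $k\to\infty$ we have $h_3(k)=\Theta\big(k^{3/2}\sqrt{\log k}\big)$, and for every fixed $s\ge4$,
\[
h_s(k)=O\big(k^{1+\frac{1}{2(s-2)}}(\log k)^{\frac{s+1}{2}}\big).
\]
\end{theorem}

Thus the infimum of $\alpha(G)/|V(G)|$ over $K_s$-free graphs with no $K_t$ minor is $t^{-1+\frac{1}{2s-3}+o(1)}$, and for $s=3$ it is $\Theta(t^{-2/3}(\log t)^{1/3})$. Dvo\v{r}\'ak and Yepremyan \cite{DY} asked whether it is at least $t^{-1+\frac1s-o(1)}$. The answer is yes for $s=3$ and no for $s\ge4$.

Our approach also gives a statement about arbitrary graphs, which turns a Ramsey bound for any forbidden subgraph into a bound on clique minors (see Corollary \ref{cor:H}).

\begin{theorem}\label{thm:small}
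There is an absolute constant $C$ such that the following holds for all $k,t\ge2$. If an $n$-vertex graph $G$ has no $K_t$ minor and $\alpha(G)\le n/k$, then $G$ has a non-empty induced subgraph $F$ with
\[
|V(F)|\le \frac{Ct^2\log^2t}{k}\qquad\text{and}\qquad \frac{|V(F)|}{\alpha(F)}\ge\frac kC.
\]
\end{theorem}

Analogues for average degree are due to Norin, Postle and Song \cite{NPS}, Delcourt and Postle \cite{DP}, and Wang and Yang \cite{WY}. The small dense subgraphs they provide may be bipartite, so these results do not control the independence number.

For $s\ge4$, the precise logarithmic factor in Theorem \ref{thm:main} relies on the solution of the Ajtai--Erd\H{o}s--Koml\'os--Szemer\'edi conjecture in the recent preprints \cite{OAI-A,DDMNS}. With a classical theorem of Shearer in its place, our proof loses only a factor of $\log\log k$. The case $s=3$ needs neither.

\subsection*{Method}
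Suppose that no minor of $G$ has average degree above $D$, and fix $d\le D$. In place of the random contractions used in \cite{BFS,DY}, we choose branch sets greedily, in two rounds.
\begin{enumerate}
\item We grow connected sets in which each new vertex brings at least $16d$ new neighbours. If the growth stalls early, we have found a small block with few outgoing edges, and we set it aside. Otherwise the set becomes a branch set, and we record it in the lists of a fixed number of its neighbours. A vertex whose list has length $d$ is saved for the second round.
\item Among the saved vertices, any ball of bounded radius and size much larger than $D^2/d$ contains a small connected set adjacent to $D$ branch sets from the first round. We remove such sets for as long as possible.
\end{enumerate}
The second round must stop early, since $G$ has no dense minor. Hence a quarter of the vertices either split into small, sparsely joined blocks or induce a graph in which all balls are small. In both cases local applications of Ramsey's theorem combine to give a large independent set.

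Several ingredients have earlier sources. Branch sets with large neighbourhoods, and further branch sets meeting many of these neighbourhoods, are used to build minors in expanders in \cite{KS,KN,LXZ}. Delcourt and Postle \cite{DP} also extract a small subgraph from the neighbourhood of a connected set whose growth has stalled. The use of independent subsets of neighbourhoods, and of covering half of a set by independent sets, follows \cite{BFS,DY}. What is new here is the decomposition (Lemma \ref{lem:dec}), which assumes no expansion or regularity and retains a constant proportion of the vertices.

\medskip
\noindent\textbf{Notation.} Graphs, including minors, are simple, and logarithms are natural unless a base is given. We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$, and $D(G)$ for the largest average degree of a minor of $G$. The \emph{Hall ratio} of $G$ is the maximum of $|F|/\alpha(F)$ over its non-empty induced subgraphs $F$. The \emph{ball} of radius $\ell$ around $v$ is the set of vertices at distance at most $\ell$ from $v$. For balls in an induced subgraph $G[U]$, distances are measured in $G[U]$. The Ramsey number $R(s,a)$ is the least $N$ such that every $K_s$-free graph on $N$ vertices has an independent set of size $a$.

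\section{Setting up the decomposition and a first application}

We will need three classical results.

\begin{thm}[Tur\'an]\label{thm:turan}
A graph $F$ of average degree at most $x$ has $\alpha(F)\ge |F|/(x+1)$.
\end{thm}

\begin{thm}[Erd\H{o}s and Szekeres \cite{ES}]\label{thm:ES}
For $s\ge2$ we have $R(s,a)\le a^{s-1}$. In particular, every $K_s$-free graph $F$ satisfies $|F|\le(2\alpha(F))^{s-1}$.
\end{thm}

\begin{thm}[Kostochka \cite{Kos}, Thomason \cite{Tho}]\label{thm:KT}
There is an absolute constant $c>0$ such that $D(G)\ge x\ge2$ implies $h(G)\ge cx/\sqrt{\log x}$.
\end{thm}

The following decomposition is the core of the paper.

\begin{lem}\label{lem:dec}
Let $\ell$ and $d\le D$ be positive integers, and let $G$ be an $n$-vertex graph with $D(G)\le D$. Then there is a set $U$ of at least $n/4$ vertices for which one of the following holds.
\begin{enumerate}
\item[(i)] $U$ can be partitioned into blocks of size at most $32\ell D$ so that at most $16d|U|$ edges join different blocks.
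\item[(ii)] Every ball of radius $\ell$ in $G[U]$ has fewer than $32\ell D^2/d$ vertices.
\end{enumerate}
\end{lem}

\begin{proof}
Put $M=16\ell D$ and $m=2DM/d=32\ell D^2/d$. Note that $M\ge16d$.

\smallskip
\emph{First round.} We maintain a set $Q$ of active vertices, a family $\cB$ of branch sets, and a list $L(v)\subseteq\cB$ for each vertex $v$. Initially $Q=V(G)$, while $\cB$ and all lists are empty. We repeat the following step until $Q$ is empty. Within a step, $N[B]$ denotes the set $B$ together with all its neighbours in the current set $Q$.

Start with $B=\{v\}$ for any $v\in Q$. As long as $|N[B]|<2M$ and some $u\in N[B]$ has at least $16d$ neighbours in $Q\setminus N[B]$, add one such $u$ to $B$. Each addition keeps $B$ connected and enlarges $N[B]$ by at least $16d$. So there are at most $2M/(16d)+1$ additions, and when we stop,
\begin{equation}\label{eq:sizeB}
|B|\le \frac{M}{8d}+2\le\frac{M}{4d}.
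\end{equation}
The step ends in one of two ways.
\begin{itemize}
\item If $|N[B]|<2M$, declare $N[B]$ a \emph{block} and remove it from $Q$. Every vertex of this block has fewer than $16d$ neighbours among the vertices which remain active.
\item If $|N[B]|\ge2M$, then $|N[B]\setminus B|\ge M$ by \eqref{eq:sizeB}. Put $B$ into $\cB$, and enter $B$ in the lists of exactly $M$ vertices of $N[B]\setminus B$. Those among them whose lists now have $d$ members are called \emph{saturated}. Remove $B$ and the newly saturated vertices from $Q$.
\end{itemize}

At the end of the round, $V(G)$ is partitioned into the blocks, the members of $\cB$, and the set $S$ of saturated vertices. No list has more than $d$ members, and each member of $\cB$ is in exactly $M$ lists. Therefore
\begin{equation}\label{eq:numB}
|\cB|\le dn/M,
\end{equation}
and by \eqref{eq:sizeB} the members of $\cB$ cover at most $n/4$ vertices.

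Each block has fewer than $2M=32\ell D$ vertices, and each of its vertices has fewer than $16d$ neighbours in later blocks. So if the blocks cover at least $n/4$ vertices, their union satisfies (i). We may therefore assume that $|S|\ge n/2$.

\smallskip
\emph{Second round.} The lists are now fixed. For $A\subseteq S$ write $L(A)=\bigcup_{v\in A}L(v)$. Note that $G$ has an edge between $A$ and each member of $L(A)$.

\begin{claim}\label{cl:ball}
If $U\subseteq S$ and $G[U]$ has a ball of radius $\ell$ with at least $m$ vertices, then there is a connected set $A\subseteq U$ with $|L(A)|\ge D$ and $|A|\le2\ell D/d$.
\end{claim}

\begin{proof}
Let $X$ be such a ball, let $v$ be its centre, and start with $A=\{v\}$. Suppose that $|L(A)|<D$. Since every member of $\cB$ is in exactly $M$ lists,
\[
\sum_{u\in X}|L(u)\cap L(A)|\le M|L(A)|<MD\le \frac d2|X|.
\]
Hence some $u\in X$ has $|L(u)\cap L(A)|<d/2$. Add to $A$ the vertices of a shortest path from $v$ to $u$ in $G[U]$. The set $A$ stays connected and gains at most $\ell$ vertices. As $|L(u)|=d$, the set $L(A)$ gains more than $d/2$ members. Repeat this until $|L(A)|\ge D$.

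If no path was added, then $|A|=1\le2\ell D/d$. If $j\ge1$ paths were added, then just before the last addition we had $d+(j-1)d/2\le|L(A)|<D$. So $j+1<2D/d$, and $|A|\le1+j\ell\le2\ell D/d$.
\end{proof}

Start with $U=S$ and $\cA=\emptyset$. While $G[U]$ has a ball of radius $\ell$ with at least $m$ vertices, take a set $A$ as in Claim \ref{cl:ball}, put it into $\cA$ and remove its vertices from $U$. The final set $U$ satisfies (ii), and it remains to bound its size.

The members of $\cA\cup\cB$ are disjoint and connected, and each member of $\cA$ is adjacent to at least $D$ members of $\cB$. Contracting them and deleting all other vertices gives a minor with $|\cA|+|\cB|$ vertices and at least $D|\cA|$ edges. Its average degree is at most $D$, so $|\cA|\le|\cB|$. By \eqref{eq:numB}, the members of $\cA$ cover at most
\[
\frac{dn}{M}\cdot\frac{2\ell D}{d}=\frac n8
\]
vertices. Thus $|U|\ge n/2-n/8\ge n/4$.
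\end{proof}

To make use of outcome (i), we keep a random independent set from each block.

\begin{lem}\label{lem:sparse}
Let $d,q$ be positive integers. Suppose that the vertices of a graph $F$ are partitioned into blocks, each inducing a graph of Hall ratio at most $q$, and that at most $16d|F|$ edges join different blocks. Then $F$ has an induced subgraph with at least $|F|/(4q)$ vertices and average degree at most $128d/q$.
\end{lem}

\begin{proof}
From each block $X$ remove a largest remaining independent set $q$ times, allowing empty sets once $X$ is exhausted. While at least half of $X$ remains, each removed set has size at least $|X|/(2q)$. So these $q$ disjoint sets cover at least half of $X$. Choose one of them uniformly at random, independently for different blocks, and let $W$ be the subgraph induced by the union of the chosen sets.

We have $\E|W|\ge|F|/(2q)$. An edge inside a block never lies in $W$, and any other edge does so with probability at most $1/q^2$. Hence
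\[
\E\Big[|W|-\frac{q}{64d}\,e(W)\Big]\ge\frac{|F|}{2q}-\frac{q}{64d}\cdot\frac{16d|F|}{q^2}=\frac{|F|}{4q}.
\]
An outcome which attains at least this value has $|W|\ge|F|/(4q)$ and $e(W)\le64d|W|/q$.
\end{proof}

\subsection{Minors in \texorpdfstring{$H$}{H}-free graphs}

Taking $\ell$ to be logarithmic in $D$ gives Theorem \ref{thm:small}, and with it the exponent in Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:small}]
If $k<2^{13}$, then a single vertex will do, provided $C$ is large. So let $k\ge2^{13}$ and put
\[
D=\lceil D(G)\rceil,\qquad d=\lfloor k/2^{12}\rfloor,\qquad \ell=\lceil4\log_2D\rceil,\qquad m=32\ell D^2/d.
\]
Theorem \ref{thm:turan} gives $D\ge k-1\ge d$. In particular $32\ell\le D^2$, so $m\le D^4\le2^\ell$. Theorem \ref{thm:KT} gives $D=O(t\sqrt{\log t})$, so $m=O(t^2\log^2t/k)$. As $d\ge k/2^{13}$, it suffices to find an induced subgraph $F$ with $|F|\le m$ and $|F|/\alpha(F)>d$. Suppose there is none, so that any non-empty set of at most $m$ vertices induces a graph of Hall ratio at most $d$. Let $U$ be given by Lemma \ref{lem:dec}.

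In outcome (i), the blocks have size at most $32\ell D\le m$. Lemma \ref{lem:sparse} with $q=d$ gives an induced subgraph with at least $n/(16d)$ vertices and average degree at most $128$. By Theorem \ref{thm:turan}, $\alpha(G)\ge n/(16\cdot129d)>n/k$, a contradiction.

In outcome (ii), we use a standard ball-growing argument. Pick a vertex of $G[U]$ and let $X_i$ be the ball of radius $i$ around it. Since $|X_\ell|<m\le2^\ell$, some $0\le i<\ell$ has $|X_{i+1}|<2|X_i|$. Select an independent subset of $X_i$ of size at least $|X_i|/d\ge|X_{i+1}|/(2d)$ and delete $X_{i+1}$. The selected set has no neighbour in the remaining part of $U$. Deleting vertices does not enlarge balls, so we may repeat until $U$ is exhausted. The selected sets together show that $\alpha(G)\ge|U|/(2d)\ge n/(8d)>n/k$, again a contradiction.
\end{proof}

\begin{cor}\label{cor:H}
Fix a graph $H$ and $\gamma>1$, and suppose that $|F|=O(\alpha(F)^\gamma)$ for all $H$-free graphs $F$. Then for $k\ge2$, every $H$-free $n$-vertex graph $G$ with $\alpha(G)\le n/k$ has
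\[
h(G)=\Omega\Big(k^{1+\frac{1}{2(\gamma-1)}}\big/\log k\Big).
\]
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:small} with $t=h(G)+1$. The resulting subgraph $F$ is $H$-free, so $k/C\le|F|/\alpha(F)=O(|F|^{1-1/\gamma})$ and $|F|=\Omega(k^{1+\frac1{\gamma-1}})$. Therefore $t^2\log^2t=\Omega(k^{2+\frac1{\gamma-1}})$, which gives the bound.
\end{proof}

\noindent\textbf{Remark.} For $H=K_s$ we may take $\gamma=s-1$ by Theorem \ref{thm:ES}. This already proves Theorem \ref{thm:main} up to a factor of $(\log k)^{3/2}$. For the odd cycle $H=C_{2j+1}$ we may take $\gamma=1+1/j$ by \cite{EFRS}, and we obtain $h(G)=\Omega(k^{1+j/2}/\log k)$.

\section{\texorpdfstring{$K_s$}{Ks}-free case}

Throughout this section $s\ge3$ is fixed, and implied constants may depend on $s$. We deduce Theorem \ref{thm:main} from a statement about dense minors, in which a parameter $\lambda$ records by how much $K_s$-free graphs beat Tur\'an's bound. Given $k$, call $\lambda\in[1,\log k]$ \emph{admissible} if for every $x\ge k^{1/(4s)}$, every $K_s$-free graph $F$ of average degree at most $x$ satisfies
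\begin{equation}\label{eq:adm}
\alpha(F)\ge\lambda|F|/x.
\end{equation}

\begin{thm}\label{thm:dense}
Let $k$ be sufficiently large in terms of $s$, and let $\lambda$ be admissible. Every $K_s$-free $n$-vertex graph $G$ with $\alpha(G)\le n/k$ has $D(G)=\Omega\big(\lambda k^{1+\frac1{2(s-2)}}\big)$.
\end{thm}

Admissible values come from the next theorem. For $s=3$ it is due to Ajtai, Koml\'os and Szemer\'edi \cite{AKS}. For $s\ge4$ it was conjectured in \cite{AEKS} and proved in \cite{OAI-A}; another proof is given in \cite{DDMNS}.

\begin{thm}\label{thm:AEKS}
There is $\kappa_s\in(0,1]$ such that, for $x\ge3$, every $K_s$-free graph $F$ of average degree at most $x$ has $\alpha(F)\ge\kappa_s|F|(\log x)/x$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:dense}]
By decreasing $c_s$ we may assume that $k$ is large. Then $\lambda=\kappa_s(\log k)/(4s)$ is admissible by Theorem \ref{thm:AEKS}. Hence $D(G)=\Omega\big(k^{1+\frac1{2(s-2)}}\log k\big)$, and Theorem \ref{thm:KT} gives the required clique minor.
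\end{proof}

Shearer \cite{She} proved Theorem \ref{thm:AEKS} for large $x$ with $\log x/\log\log x$ in place of $\log x$. This gives an admissible $\lambda=\Omega(\log k/\log\log k)$, and hence the slightly weaker bound mentioned in the introduction.

The proof of Theorem \ref{thm:dense} avoids the logarithmic radius used in the previous section. Neighbourhoods in a $K_s$-free graph contain large independent sets, so balls of radius two suffice. We find these sets using the following bound.

\begin{thm}[Ajtai, Koml\'os and Szemer\'edi \cite{AKS}]\label{thm:AKS}
For fixed $r\ge2$ and all $a\ge2$ we have $R(r,a)=O\big(a^{r-1}/(\log a)^{r-2}\big)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Put $D=\lceil D(G)\rceil$ and $d=\lfloor\lambda k/2^{12}\rfloor$, so that $d\ge\lambda k/2^{13}\ge k^{1/(4s)}$. If $G$ had average degree at most $d$, then \eqref{eq:adm} would give $\alpha(G)\ge\lambda n/d>n/k$. Hence $D\ge D(G)>d$. In particular $D(G)\ge D/2$, so it is enough to bound $D$ from below. We may assume that
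\begin{equation}\label{eq:Dsmall}
D\le k^{1+\frac1{2(s-2)}}\log k,
\end{equation}
as otherwise we are done. Let $U$ be given by Lemma \ref{lem:dec} with $\ell=2$.

\begin{claim}\label{cl:noblocks}
Outcome (i) of Lemma \ref{lem:dec} does not hold.
\end{claim}

\begin{proof}
Suppose that it does. Each block has at most $64D$ vertices. By Theorem \ref{thm:ES} and \eqref{eq:Dsmall}, its Hall ratio is at most
\[
2(64D)^{\frac{s-2}{s-1}}\le128\,k^{1-\frac1{2s-2}}\log k\le q:=\big\lfloor k^{1-\frac1{2s}}\big\rfloor,
\]
since $k$ is large. Lemma \ref{lem:sparse} gives an induced subgraph with at least $n/(16q)$ vertices and average degree at most $x=128d/q$. We have $x\ge k^{1/(2s)}/64\ge k^{1/(4s)}$, so \eqref{eq:adm} yields
\[
\alpha(G)\ge\frac{\lambda n}{16qx}=\frac{\lambda n}{2^{11}d}\ge\frac{2n}{k},
\]
a contradiction.
\end{proof}

Thus every ball of radius two in $G[U]$ has fewer than $m=64D^2/d$ vertices. Let $a=\lfloor\eta\lambda k^{1/(s-2)}\rfloor$, where $\eta\in(0,1)$ is a sufficiently small constant depending only on $s$.

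\begin{claim}\label{cl:nbhd}
Any $d$ neighbours of a vertex of $G$ include an independent set of size $a$.
\end{claim}

\begin{proof}
Neighbourhoods are $K_{s-1}$-free, so it suffices to check that $R(s-1,a)\le d$. For large $k$ we have $\log a\ge(\log k)/(2s)\ge\lambda/(2s)$. By Theorem \ref{thm:AKS},
\[
R(s-1,a)=O\big(a^{s-2}/\lambda^{s-3}\big)=O(\eta\lambda k),
\]
where the implied constants do not depend on $\eta$. This is at most $d$ when $\eta$ is small enough.
\end{proof}

\begin{claim}\label{cl:m}
$m\ge ka/8$.
\end{claim}

\begin{proof}
Start with $F=G[U]$. While $F$ has a vertex $v$ of degree at least $d$, use Claim \ref{cl:nbhd} to select an independent set of $a$ neighbours of $v$ in $F$. Then delete from $F$ its ball of radius two around $v$. This ball has fewer than $m$ vertices, and it contains the selected set together with all its neighbours in $F$. So the selected sets are disjoint and their union is independent. It follows that the number $j$ of steps satisfies $ja\le n/k$.

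The final graph $F$ has all degrees below $d$, so \eqref{eq:adm} gives $|F|\le d\alpha(G)/\lambda\le n/2^{12}$. As $|U|\ge n/4$, at least $n/8$ vertices were deleted. Hence $n/8\le jm\le nm/(ka)$.
\end{proof}

By Claim \ref{cl:m},
\[
D^2=\frac{dm}{64}\ge\frac{dka}{512}=\Omega\big(\lambda^2k^{2+\frac1{s-2}}\big),
\]
and taking square roots completes the proof.
\end{proof}

\subsection{Tightness}

The exponent is tight because good Ramsey graphs have too few edges to contain a larger clique minor. Counting edges does not give the right logarithmic factor, so for $s=3$ we also delete edges at random. This requires a Ramsey graph whose large sets span many edges. We use the following special case of \cite[Theorem 4]{GW}, with host graph $K_n$.

\begin{thm}[Guo and Warnke]\label{thm:GW}
There are $\beta,C_0>0$ such that the following holds for every fixed $C\ge C_0$ and all large $n$. Put $p=\sqrt{\beta(\log n)/n}$ and $b=\lceil C\sqrt{n\log n}\rceil$. Then there is a triangle-free $n$-vertex graph in which any two disjoint sets of $b$ vertices are joined by at least $pb^2/2$ and at most $3pb^2/2$ edges.
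\end{thm}

For larger $s$ we use a theorem of Brada\v{c} \cite{Bra}, whose case $s=4$ is due to Mattheus and Verstra\"ete \cite{MV}.

\begin{thm}\label{thm:Bra}
For fixed $s\ge4$ and $a\to\infty$ we have $R(s,a)=\Omega\big(a^{s-1}/(\log a)^{2s-4}\big)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:tight}]
The lower bound on $h_3(k)$ is given by Theorem \ref{thm:main}. For the upper bounds, let $k$ be large.

Suppose first that $s=3$. Fix $C\ge\max\{C_0,10/\sqrt\beta\}$, let $n=\lceil48C^2k^2\log k\rceil$, and let $\Gamma$ be the graph from Theorem \ref{thm:GW}. Averaging over pairs of disjoint $b$-sets gives $e(\Gamma)\le\frac32p\binom n2\le pn^2$. Form $G$ by keeping each edge of $\Gamma$ independently with probability $1/2$. Since $pb\ge10\log n$, the probability that $\alpha(G)\ge2b$ is at most $n^{2b}2^{-pb^2/2}\le n^{-b}$.

We bound $h(G)$ by the counting argument of Bollob\'as, Catlin and Erd\H{o}s \cite{BCE}. Put
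\[
t=\Big\lceil10\sqrt{pn^2/\log n}\Big\rceil=\Theta\big(n^{3/4}(\log n)^{-1/4}\big)=\Theta\big(k^{3/2}\sqrt{\log k}\big),
\]
and fix disjoint vertex sets $V_1,\dots,V_t$. As $e(\Gamma)\le t^2(\log n)/100$, at most $t^2/25$ pairs of these sets are joined by more than $\frac14\log n$ edges of $\Gamma$. There are at least $t^2/4$ other pairs. Each of them is non-adjacent in $G$ with probability at least $2^{-(\log n)/4}\ge n^{-1/4}$, and these events are independent. So the sets are pairwise adjacent in $G$ with probability at most
\[
\exp\big(-t^2n^{-1/4}/4\big)=\exp\big(-n^{5/4-o(1)}\big).
\]
There are at most $(t+1)^n=\exp(O(n\log n))$ choices of $V_1,\dots,V_t$. Hence some outcome $G$ has both $h(G)<t$ and $\alpha(G)<2b$. This graph is triangle-free, and since $\log n\le3\log k$,
\[
\frac{n}{\alpha(G)}\ge\frac{1}{4C}\sqrt{\frac{n}{\log n}}\ge k.
\]
Thus $h_3(k)<t$, as required.

Now let $s\ge4$ and $a=\lceil Kk^{1/(s-2)}\log^2k\rceil$, where $K$ is a large constant depending on $s$. For large $k$ we have $(\log k)/s\le\log a\le\log k$, so Theorem \ref{thm:Bra} gives $R(s,a)>2ka$. Hence there is a $K_s$-free graph $G$ on $n=\lceil ka\rceil$ vertices with $\alpha(G)<a\le n/k$. Its degrees are less than $R(s-1,a)$, which is $O(k(\log k)^{s-1})$ by Theorem \ref{thm:AKS}. Consequently
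\[
\binom{h(G)}2\le e(G)=O\big(k^{2+\frac1{s-2}}(\log k)^{s+1}\big),
\]
which gives the stated bound.
\end{proof}

\section{Concluding remarks}

We have found the order of magnitude of $h_3(k)$, but for $s\ge4$ the power of the logarithm in $h_s(k)$ remains open. Whenever $R(s,a)\ge a^{s-1}/(\log a)^{s-2+o(1)}$, the last proof works with $a=k^{1/(s-2)}(\log k)^{1+o(1)}$, and the exponent $(s+1)/2$ in Theorem \ref{thm:tight} drops to $1+o(1)$. Ramsey bounds of this strength appear in recent preprints, for instance in \cite{LZ} for $s=4$ and in \cite{OAI-5} for $s=5$. We expect the true power to be $1/2$ for every $s$.

It is natural to ask whether the factor $\log^2t$ in Theorem \ref{thm:small} can be removed. No more than this is possible in general. In the triangle-free graphs constructed above, Theorem \ref{thm:AKS} shows that any subgraph $F$ with $|F|/\alpha(F)=\Omega(k)$ has $\Omega(k^2\log k)=\Omega(t^2/k)$ vertices.

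Finally, Dvo\v{r}\'ak and Yepremyan \cite{DY} also asked whether triangle-free graphs with no $K_t$ minor have fractional chromatic number at most $t^{1-\varepsilon}$, for some fixed $\varepsilon>0$ and all large $t$. The counting in Lemma \ref{lem:dec} gives all vertices the same weight, and our argument does not answer this question.

\end{document}
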